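\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}
\parskip1mm

\title{Existence of generalized almost-K\"ahler--Ricci solitons}
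\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, in terms of the barycenter of the moment polytope, for a compact symplectic Fano manifold to carry a generalized almost-K\"ahler--Ricci soliton invariant under a given compact connected Hamiltonian group. For a torus the condition always holds, and the full soliton equation can be solved. Hence the obstruction of Albanese, Barbaro and Lejmi is the only obstruction to torus-invariant first-Chern--Einstein metrics. Without symmetry there is no obstruction: on a compact symplectic manifold of dimension at least four, every closed $2$-form in $2\pi c_1$ is the first-Chern--Ricci form of a $C^0$-dense set of compatible almost-complex structures.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and let $AK_\omega$ be the space of $\omega$-compatible almost-complex structures. Each $J\in AK_\omega$ determines an almost-K\"ahler metric $g=\omega(\cdot,J\cdot)$ and a canonical Hermitian connection $\nabla$, whose first-Chern--Ricci form $\rho^\nabla$ represents $2\pi c_1(M)$. The metric is \emph{first-Chern--Einstein} if $\rho^\nabla$ is a constant multiple of $\omega$. The Chern scalar curvature $s^c=\Lambda_\omega\rho^\nabla$ is a moment map for the action of $Ham(M,\omega)$ on $AK_\omega$~\cite{Fuj,Don97}.

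Now let $G\subset Ham(M,\omega)$ be a compact connected Lie group and let $\xi$ be central in $\fg$. Denote by $f_\xi$ the Hamiltonian of $\xi$ with $\int_Mf_\xi e^{-2f_\xi}\omega^n=0$. On the space $AK^G_\omega$ of $G$-invariant structures, Inoue~\cite{Ino} found the weighted moment map
$$s^c_\xi=s^c-n-2\Delta^gf_\xi+2f_\xi-2|df_\xi|^2_g.$$
Albanese, Barbaro and Lejmi~\cite{ABL} call its zeros \emph{generalized almost-K\"ahler--Ricci solitons} (GeAKRS). Suppose that $(M,\omega)$ is \emph{symplectic Fano}, that is, $[\omega]=2\pi c_1(M)$. They prove that a GeAKRS with $\xi\neq0$ rules out metrics of constant Chern scalar curvature in $AK^G_\omega$. They also construct GeAKRS by deforming K\"ahler--Ricci solitons, in dimension $4$ under a cohomological hypothesis, and on toric manifolds using the theorem of Wang and Zhu~\cite{WZ}.

The existence results known for first-Chern--Einstein metrics are of a similar kind: they concern deformations of K\"ahler--Einstein metrics~\cite{Lej14} or locally homogeneous spaces~\cite{DV}. Della Vedova~\cite{DV} points out the lack of a general existence theorem for manifolds that are not of K\"ahler type. In this paper we solve both existence problems, with no integrable structure to start from. Our first result concerns the case without symmetry.

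\begin{thm*}[Theorem~\ref{prescribed}]
Let $2n\geq4$ and let $\kappa$ be a closed $2$-form representing $2\pi c_1(M)$. Then the non-integrable $J\in AK_\omega$ with $\rho^\nabla=\kappa$ are $C^0$-dense in $AK_\omega$. In particular, $(M,\omega)$ admits a first-Chern--Einstein metric if and only if $c_1(M)\in\R[\omega]$.
\end{thm*}

On a symplectic Fano manifold there is a canonically normalized moment map $\mu:M\to\fg^*$, and only one vector field $\xi=\xi_G$ can carry a GeAKRS (Lemma~\ref{normalization}). For a torus it always does.

\begin{thm*}[Theorem~\ref{torus}]
Let $(M,\omega)$ be a symplectic Fano manifold of dimension $2n\geq4$, let $T\subset Ham(M,\omega)$ be any torus, and let $\xi=\xi_T$. Then there is a non-integrable $J\in AK^T_\omega$ with
$$\rho^\nabla-\omega=-dd^cf_\xi.$$
In particular, $J$ induces a GeAKRS.
\end{thm*}

It follows that, for tori, the obstruction theorem of~\cite{ABL} has a converse (Corollary~\ref{dichotomy}).

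For non-abelian groups there is a further obstruction. Let $T\subset G$ be a maximal torus, and let $\hat\mu(y)$ be the point where the coadjoint orbit of $\mu(y)$ meets the positive Weyl chamber. Let $\sigma$ be the smallest open face of the chamber whose closure contains $\hat\mu(M)$. Let $L\subset G$ be its stabilizer, and let $L_0\subset L$ be the kernel of the action of $L$ on $\mu^{-1}(\sigma)$. Denote by $R$ the set of positive roots of $G$ that are not roots of $L$, by $2\varrho$ their sum, and by $\fu$ the sum of their root spaces. Let $C\subset\ft^*$ be the convex cone spanned by the weights of $T$ on $(S^2\fu)^{L_0}$, and for $\xi=\xi_G$ put
$$b=\frac{\int_M\hat\mu\,e^{-2f_\xi}\omega^n}{\int_Me^{-2f_\xi}\omega^n}-2\varrho.$$

\begin{thm*}[Theorem~\ref{criterion}]
Let $(M,\omega)$ be a symplectic Fano manifold and $G\subset Ham(M,\omega)$ a compact connected Lie group. Then $AK^G_\omega$ contains a GeAKRS if and only if
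\begin{enumerate}
\item[(i)] $b\in C$, and
\item[(ii)] $\langle\hat\mu,\ell\rangle$ is smooth on $M$ for every $\ell\in\ft$ that vanishes on the smallest face $F$ of $C$ containing $b$.
\end{enumerate}
Condition {\rm(ii)} holds automatically when $b$ lies in the relative interior of $C$.
\end{thm*}

This criterion has the same form as Delcroix's for K\"ahler--Ricci solitons on spherical Fano manifolds~\cite{Del}, but the action here is arbitrary. For obstructions to invariant almost-K\"ahler metrics coming from test configurations, see Keller and Lejmi~\cite{KL}.

The proofs combine two arguments. Transversally to the orbits, we change $\rho^\nabla$ by small, rapid rotations of $J$. This adapts Nash's twist~\cite{Nas}, which Gromov~\cite{Gro} also used to induce symplectic forms. Along the orbits, the equation reduces to a linear equation on the moment polytope with a positivity constraint, which we solve by the Hahn--Banach theorem. In the toric case this linearity, and its relation with convex functions, go back to Donaldson~\cite{Don02}; see also Legendre~\cite{Leg}.

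Section~\ref{prelim} fixes conventions and identifies $\xi_G$. Section~\ref{twisting} contains the twisting construction and the proof of the first theorem. In Section~\ref{obstruction} we show that (i) and (ii) are necessary, and in Section~\ref{polytope} we solve the equation on the polytope. Section~\ref{existence} completes the existence proofs and gives examples. Two lemmas on moment maps are proved in the appendix.

\section{Preliminaries}\label{prelim}

We define $X_u$ by $\omega(X_u,\cdot)=-du$, so that $X_u=J\grad u$. We put $d^cu=-du\circ J$ and $\Delta^g=\delta^gd$. Given a function $f$, let $m$ be the probability measure proportional to $e^{-2f}\omega^n$, and set
$$\rho_f(J)=\rho^\nabla+dd^cf,\qquad \Delta_fu=\Delta^gu+2g(df,du)=-\dv_m\grad u,\qquad \langle a,X\rangle=\int_Ma(X)\,dm.$$

Along a path $J_t$ in $AK_\omega$, Mohsen's formula reads $\dot\rho^\nabla=-\frac12d(\delta^g\dot J)^\flat$ (see~\cite[Chapter 9]{Gau} or~\cite[Section 2]{GST}). Thus $\dot\rho_f=d\dot a$ with $\dot a=-\frac12e^{2f}(\delta^g(e^{-2f}\dot J))^\flat$. In any Darboux chart,
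\begin{equation}\label{mohsen}
\dot a_k=\tfrac12e^{2f}\partial_i\big(e^{-2f}\dot J^i_k\big)+\tfrac14\tr\big(\dot JJ\,\partial_kJ\big).
\end{equation}
Let $\mathcal S_J$ be the bundle of $g$-symmetric endomorphisms anticommuting with $J$. Every $J'\in AK_\omega$ equals $Je^S$ for a unique section $S$ of $\mathcal S_J$. We write $a(J,J')$ for the integral of $\dot a$ along the path $Je^{tS}$, $0\leq t\leq1$. Then
$$\rho_f(J')=\rho_f(J)+d\,a(J,J').$$

Suppose that a compact group preserves $\omega$, $f$ and a closed $2$-form $\kappa\in2\pi c_1(M)$. A \emph{primitive} for an invariant structure $J$ is an invariant $1$-form $a$ with $da=\rho_f(J)-\kappa$. Outside Section~\ref{twisting} we assume that $(M,\omega)$ is symplectic Fano, and we take $\kappa=\omega$.

The next lemma is the almost-K\"ahler version of the description of the soliton vector field by Tian and Zhu~\cite{TZ}; compare~\cite{Ino,ABL}.

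\begin{lem}\label{normalization}
There is a unique moment map $\mu:M\to\fg^*$ such that
\begin{equation}\label{vertical}
a(X_\eta)=\tfrac12\Delta_f\mu_\eta-\mu_\eta\qquad(\eta\in\fg)
\end{equation}
for all $J\in AK^G_\omega$, all invariant $f$ and all primitives $a$. The function $\eta\mapsto\int_Me^{-2\mu_\eta}\omega^n$ has a unique critical point $\xi_G$, which is central. A GeAKRS can exist only for $\xi=\xi_G$. For this $\xi$ and $f=f_\xi$, we have $\int_M\mu\,dm=0$ and
\begin{equation}\label{weak}
\int_Ms^c_\xi\,u\,dm=-\langle a,X_u\rangle\qquad\text{for every Lipschitz function }u.
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be a Hamiltonian of $\eta$. Since $X_u$ is Killing, $\rho^\nabla(X_u,\cdot)=-\frac12d\Delta^gu$~\cite{Lej10}. By Cartan's formula, $\mu_\eta:=\frac12\Delta_fu-a(X_\eta)$ differs from $u$ by a constant. It is linear and equivariant in $\eta$. Its value at a maximum point is half the sum of the moduli of the eigenvalues of the linearization of $X_\eta$. This number does not depend on $J$, $f$ or $a$, and it is positive for $\eta\neq0$. Hence $\int_Me^{-2\mu_\eta}\omega^n$ is proper, strictly convex and $\mathrm{Ad}$-invariant, which gives $\xi_G$.

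Let $\xi$ be central and take $f=\mu_\xi$. We have $\Lambda_\omega da=s^c-n-\Delta^gf$ and $\Lambda_\omega(du\wedge a)=a(X_u)$. Together with \eqref{vertical}, these give
$$s^c_\xi=e^{2f}\Lambda_\omega d(e^{-2f}a)+2(f_\xi-\mu_\xi).$$
If $s^c_\xi=0$, integration shows that the constant $f_\xi-\mu_\xi$ vanishes. Whenever it vanishes, integration by parts gives \eqref{weak}. Taking $u=\mu_\eta$, we see that a GeAKRS forces $\int_M\mu\,dm=0$, that is, $\xi=\xi_G$. Conversely, for $\xi=\xi_G$ we have $\int_M\mu\,dm=0$, and so $f_\xi=\mu_\xi$.
\end{proof}

We will also use the Poincar\'e lemma along the fibers of a submersion.

\begin{lem}\label{poincare}
Let $\pi:B\to\Omega$ be a submersion with connected fibers and $m$ a smooth positive density on $B$. If $u\in C_c^\infty(B)$ and $\pi_*(um)=0$, then $u=\dv_mU$ for a compactly supported vector field $U$ tangent to the fibers.
\end{lem}

\begin{proof}
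By a partition of unity on $\Omega$, we may assume that $\supp u$ lies over a small ball $D$. It is then contained in an open set $O\times D$ on which $\pi$ is the projection, where $O$ is a connected, relatively compact open subset of a fiber. Apply the compactly supported Poincar\'e lemma on $O$, with parameters.
\end{proof}

\section{Twisting almost-complex structures}\label{twisting}

In this section $(M,\omega)$ need not be Fano, and $G$ is any compact group preserving $\omega$, $f$ and $\kappa$.

\begin{defn}
A $1$-form $\chi^2d\theta$ is \emph{elementary} if $\chi$ and $\theta$ are invariant functions and there is an invariant vector field $v$ such that, near $\supp\chi$, we have $d\theta(v)=0$ and the fields $v,X_\theta$ are pointwise linearly independent. We denote by $\mathcal B$ the space of finite sums of elementary forms.
\end{defn}

Real multiples of elementary forms are elementary, since we may replace $\theta$ by $-\theta$. So $\mathcal B$ is a vector space.

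\begin{lem}\label{basic}
Let $M^\circ$ be an invariant open set of principal orbits. Suppose that the stabilizer of each $y\in M^\circ$ fixes a subspace of $T_yM$ of dimension at least $4$. Then $\mathcal B$ contains every basic $1$-form with compact support in $M^\circ$.
\end{lem}

\begin{proof}
Such a form is a finite sum of terms $u\,d\theta$, where $\theta$ is a local coordinate on $M^\circ/G$ and $u$ has small support. The dimension hypothesis provides $v$. Choose an invariant $\chi\geq0$ with small support and equal to $1$ near $\supp u$, and let $N>\max|u|$. Then $u=(u+N\chi^2)-N\chi^2$ is a difference of squares of smooth functions.
\end{proof}

\begin{lem}\label{twist}
Let $\chi^2d\theta$ be elementary. For $\lambda\geq1$ and $c>0$ there is a smooth equivariant fiber-preserving self-map $W=W_{\lambda,c}$ of the bundle of compatible complex structures such that, in Darboux charts,
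$$W(J)=J+\lambda^{-1/2}R_0,\qquad a(J,W(J))=c\,\chi^2d\theta+\lambda^{-1/2}\big(R_1+R_2\cdot\partial J\big).$$
Here the $R_i$ are smooth functions of $(x,J(x),c)$. On compact sets, they and their derivatives in $(J,c)$ are bounded uniformly in $\lambda$.
\end{lem}

\begin{proof}
Let $w$ be the $g$-unit vector along the component of $v$ orthogonal to $X_\theta$. Then $d\theta(w)=d\theta(Jw)=0$. Put $\Pi=2(w\otimes w^\flat-Jw\otimes(Jw)^\flat)\in\mathcal S_J$ and
$$S=\sqrt c\,\chi\,(\cos\vartheta\,\Pi+\sin\vartheta\,J\Pi),\qquad I=Je^{rS}.$$
Thus $I$ is a smooth function of $(x,J,c,r,\vartheta)$, periodic in $\vartheta$. We define $W(J)$ to be its value at $r=\lambda^{-1/2}$ and $\vartheta=-\lambda\theta(x)$.

We integrate \eqref{mohsen} over $0\leq r\leq\lambda^{-1/2}$. The derivative of $I$ in the direction $x_k$ is
$$-\lambda\,\partial_k\theta\,\partial_\vartheta I+\big(I_{x_k}+I_J\,\partial_kJ\big).$$
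All the terms that do not involve $\partial_\vartheta I$ contribute errors of the stated form, because $I=J$ at $r=0$ and the interval has length $\lambda^{-1/2}$. In the first term of \eqref{mohsen}, $\partial_\vartheta I$ appears only through $d\theta\circ\partial_\vartheta I$. This vanishes, since $I-J$ takes values in the span of $w$ and $Jw$.

For the second term, $\partial_\vartheta S=JS$ and $\tr S^2=8c\chi^2$ give
$$\tr(\partial_rI\;I\;\partial_\vartheta I)=-r\tr(JSJS)+O(r^2)=-8rc\chi^2+O(r^2).$$
The remaining contribution is therefore
$$-\frac\lambda4\,d\theta\int_0^{\lambda^{-1/2}}\big(-8rc\chi^2+O(r^2)\big)\,dr=c\chi^2d\theta+O(\lambda^{-1/2}).$$
Each error is $\lambda^{-1/2}$ times a smooth function of $(x,J,c,\lambda^{-1/2},\vartheta)$, periodic in $\vartheta$, possibly multiplied by $\partial J$. This gives the uniform bounds.
\end{proof}

Fix $p>2n$ and $J_0\in AK^G_\omega$, with metric $g_0$. For sections $S$ of $\mathcal S_{J_0}$, let $\LL S=\frac{d}{dt}\big|_{t=0}a(J_0,J_0e^{tS})$. Integration by parts gives
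$$\langle\LL S,X\rangle=-\tfrac14\int_M\tr\big(J_0S\,g_0^{-1}\mathcal L_Xg_0\big)\,dm.$$
So, up to an isomorphism, the adjoint $\LL^*X$ is the $J_0$-anti-invariant part of $\mathcal L_Xg_0$. Its symbol is injective, because the symmetric product of two non-zero $(1,0)$-forms is non-zero. Hence $\LL\LL^*$ is elliptic. The space $K$ of invariant vector fields $X$ such that $\mathcal L_Xg_0$ is $J_0$-invariant is therefore finite-dimensional.

\begin{prop}\label{flexibility}
Let $\mathcal N$ be a vector space of smooth invariant $1$-forms, and let $K_0\subset K$ be the annihilator of $\mathcal B+\mathcal N$. Assume that
\begin{enumerate}
\item $J_0$ has a primitive $a_0$ in the $L^p$-closure of $\mathcal B+\mathcal N$;
\item every primitive of every $J\in AK^G_\omega$ annihilates $K_0$.
\end{enumerate}
Then $J_0$ is a $C^0$-limit of smooth structures $J\in AK^G_\omega$ having a primitive in $\mathcal N$. If $\mathcal B\neq0$, these can be taken to be non-integrable.
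\end{prop}

\begin{proof}
Choose elementary forms $\beta_i$ and forms $\nu_j\in\mathcal N$ which together induce a basis of $(K/K_0)^*$. For an invariant vector field $X\perp K$ of class $W^{2,p}$, put $J_X=J_0\exp(\LL^*X)$ and
$$\Phi(X,s,t)=a(J_0,J_X)+\sum s_i\beta_i+\sum t_j\nu_j.$$
Since $W^{1,p}\subset C^0$, this is a smooth map into the invariant $L^p$ forms. By (2) and the density of smooth fields, it takes values in the annihilator $\mathcal Y$ of $K_0$. We have $\Phi(0)=0$, and
$$d\Phi_0(X,s,t)=\LL\LL^*X+\sum s_i\beta_i+\sum t_j\nu_j$$
is an isomorphism onto $\mathcal Y$. By the contraction principle, for every small closed ball $D$ about $0$ there is $\varepsilon>0$ with the following property: $\Phi+\mathcal E$ has a zero in $D$ whenever $\mathcal E:D\to\mathcal Y$ has $C^1$-norm less than $\varepsilon$.

Fix such a ball, on which $|s_i|\leq\frac12$. Using (1), write
$$a_0=-\sum_k\chi_k^2d\theta_k+\nu+a',\qquad\nu\in\mathcal N,\quad\|a'\|_{L^p}<\varepsilon/2,$$
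with the $\chi_k^2d\theta_k$ elementary. Apply Lemma~\ref{twist} to $J_X$ repeatedly: once for each $\chi_k^2d\theta_k$ and each $-\beta_i$ with $c=1$, and once for each $\beta_i$ with $c=1+s_i$. The resulting structure $J(X,s)$ has the primitive
\begin{equation}\label{total}
a_0+a(J_0,J_X)+\sum\chi_k^2d\theta_k+\sum s_i\beta_i+\mathcal R=\Big(\nu-\sum t_j\nu_j\Big)+\big(\Phi+a'+\mathcal R\big),
\end{equation}
where $\mathcal R$ is the sum of the errors.

The first derivatives of each intermediate structure are affine in $\partial J_X$, with coefficients that depend smoothly on $(x,J_X,s)$ and involve only the earlier frequencies. Choose each frequency large in terms of the earlier ones. Then $J(X,s)-J_X$ is uniformly small, and
$$\mathcal R=R'_1+R'_2\cdot\partial J_X.$$
Here the $R'_i$ are smooth functions of $(x,J_X,s)$ which, together with their first derivatives in $(J_X,s)$, are as small as we wish. Thus $\mathcal R$ is small in $C^1(D,L^p)$. By (2) and \eqref{total}, $a'+\mathcal R$ takes values in $\mathcal Y$. So $\Phi+a'+\mathcal R$ has a zero $(X,s,t)\in D$, and there the primitive \eqref{total} lies in $\mathcal N$.

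With $(s,t)$ fixed, $\Phi+a'+\mathcal R=0$ is a quasilinear second-order system for $X$, whose coefficients are smooth functions of $(x,X,\partial X)$. If $D$ and $R'_2$ are small, its principal part is uniformly close to that of $\LL\LL^*$, so it is elliptic. Since $X\in W^{2,p}\subset C^{1,\alpha}$, Schauder theory shows that $X$ is smooth. Shrinking $D$ makes $J(X,s)$ as close to $J_0$ as we like.

Finally, if $\mathcal B\neq0$, we may end the sequence of twists with a cancelling pair of non-zero elementary forms. Consider the last twist, with frequency $\lambda$, and evaluate the Nijenhuis tensor on $(\grad\theta,w)$. The terms containing $\partial_\vartheta I$ reduce to a non-zero multiple of $\lambda|d\theta|^2I(\partial_\vartheta I)w$, which has size $\lambda^{1/2}|\chi|$. The other terms are bounded in $L^p$ independently of $\lambda$. So $J(X,s)$ is not integrable when $\lambda$ is large.
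\end{proof}

\begin{thm}\label{prescribed}
Let $2n\geq4$ and let $\kappa$ be a closed $2$-form representing $2\pi c_1(M)$. Then the non-integrable $J\in AK_\omega$ with $\rho^\nabla=\kappa$ are $C^0$-dense in $AK_\omega$.
\end{thm}

\begin{proof}
Take $G$ trivial, $f=0$ and $\mathcal N=0$. By Lemma~\ref{basic}, $\mathcal B$ consists of all $1$-forms. Hence $K_0=0$, and Proposition~\ref{flexibility} applies to every $J_0$.
\end{proof}

\section{The barycenter obstruction}\label{obstruction}

From now on $G$ is connected, $\xi=\xi_G$ and $f=f_\xi$. We keep the notation of the introduction, and we use the following facts~\cite[Theorems 1.1 and 1.2, Section 3]{LMTW}; see also~\cite{Kno}. The image $\hat\mu(M)$ is a convex polytope, the map $\hat\mu$ is open onto it, and the fibers of $\mu$ are connected. The principal cross-section $Y=\mu^{-1}(\sigma)$ is a connected symplectic submanifold on which $[L,L]$ acts trivially. The set $GY\cong G\times_LY$ is open and dense in $M$.

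Thus $A=L/L_0$ is a torus acting effectively on $Y$. Let $Y^\circ\subset Y$ be the connected open set on which it acts freely, and let $M^\circ=GY^\circ$. If $G$ is a torus, then $Y=M$, $A=G$ and $\hat\mu=\mu$. The following lemma is proved in the appendix.

\begin{lem}\label{regular}
\begin{enumerate}
\item There are invariant functions $\zeta_j\in C_c^\infty(M^\circ)$ with $0\leq\zeta_j\leq1$, $\zeta_j\to1$ almost everywhere, and $\|d\zeta_j\|_{L^2}\to0$.
\item The map $\hat\mu$ induces a submersion with connected fibers from $M^\circ/G$ onto the relative interior of $\hat\mu(M)$.
\end{enumerate}
\end{lem}

Along $Y$ there is an $\omega$-orthogonal splitting $TM=\fm\oplus TY$. Here $\fm=\bigoplus_{\alpha\in R}\fm_\alpha$ is the sum of the real root planes, which we identify with a subspace of $TM$ by the action. Let $\pi_\alpha$ be the projection on $\fm_\alpha$ and $\pi_0$ the projection on $TY$. Define an invariant compatible structure $J_*$ on $GY$ as the sum of the standard structure on $\fm\cong\fu$ and an $A$-invariant compatible structure on $Y$. If we identify $\fg^*$ with $\fg$ by an invariant inner product, its metric on $\fm_\alpha$ is $g_*=\alpha(\mu)|\cdot|^2$.

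For $J\in AK^G_\omega$, write $J=J_*e^S$ on $GY$ and put $\Psi=\sinh(S/2)$. This is an invariant section of $\mathcal S_{J_*}$, and it determines $J$. Let $L$ act on the fibers of $TM|_Y$ by $\mathrm{Ad}$ on $\fm$ and trivially on $TY$. The $L_0$-fixed part of the fiber of $\mathcal S_{J_*}$ is then a representation of $A$, and it decomposes into weight spaces. Accordingly,
$$\Psi=\Psi_0+\sum_{\gamma\in\Gamma}\Psi_\gamma,\qquad\Psi_\gamma=\sum_{\alpha+\beta=\gamma}\pi_\alpha\Psi\pi_\beta\quad(\alpha,\beta\in R\cup\{0\}),$$
where $\Gamma\subset\fa^*$ is the set of weights of $(S^2\fu\oplus\fu)^{L_0}$ other than $0$. The set $\Gamma$ spans the cone $C$, since the square of an invariant vector is invariant. The cone $C$ contains no line. We define
\begin{equation}\label{excess}
E=E(J)=\sum_{\alpha\in R}\tr(\Psi^2\pi_\alpha)\,\alpha=\frac12\sum_{\gamma\in\Gamma}|\Psi_\gamma|^2\gamma\ \in C,\qquad z=\hat\mu-2\varrho.
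\end{equation}

\begin{lem}\label{formula}
The Lipschitz map $z$ takes values in $\fa^*$. For a primitive $a$ of $J$, define $e:M^\circ\to\fa^*$ by $e_\ell=a(X_{z_\ell})$, $\ell\in\fa$. Then
\begin{equation}\label{e}
e=\tfrac12\Delta_fz-z+E\quad\text{on }M^\circ,\qquad\int_Me\,dm=\int_ME\,dm-b.
\end{equation}
Moreover, the flow of $X_{z_\ell}$ on $M^\circ$ preserves $J$ if and only if $\Psi_\gamma=0$ whenever $\gamma(\ell)\neq0$.
\end{lem}

\begin{proof}
Let $\ell$ be central in $\fl$. For $y\in Y$ and $\eta=\sum\eta_\alpha\in\fm$, equivariance gives
$$(z_\ell+2\varrho(\ell)-\mu_\ell)(\exp(\eta)y)=\tfrac12\sum_\alpha\alpha(\ell)\,\alpha(\mu(y))\,|\eta_\alpha|^2+O(|\eta|^3).$$
Hence $X_{z_\ell}=X_\ell$ along $Y$, and there the Hessian of $z_\ell-\mu_\ell$ is $\sum\alpha(\ell)g_*(\pi_\alpha\cdot,\cdot)$. Now $\sinh S$ anticommutes with $J_*$, and $\cosh S=1+2\Psi^2$. Therefore
\begin{equation}\label{trace}
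\tr(e^{\pm S}\pi_\alpha)=2+2\tr(\Psi^2\pi_\alpha).
\end{equation}
Taking the $g$-trace of the Hessian, we obtain $\frac12\Delta_f\mu_\ell=\frac12\Delta_fz_\ell+2\varrho(\ell)+E(\ell)$ along $Y$. With \eqref{vertical}, this gives the first identity in \eqref{e}. If $\ell\in\fl_0$, then $z_\ell$ is constant and $E(\ell)=0$, so the identity reads $z_\ell=0$. Thus $z$ takes values in $\fa^*$.

Since $dz$ is bounded, $\int\zeta_j\Delta_fz\,dm=\int g(d\zeta_j,dz)\,dm\to0$. The function $e$ is bounded, and $E$ takes values in a cone containing no line. So $E$ is integrable by Fatou's lemma, and the second identity follows by dominated convergence.

The flow of $X_{z_\ell}$ is $ky\mapsto k\exp(t\ell)y$ for $k\in G$ and $y\in Y$. Composed with $\exp(-t\ell)\in G$, it fixes $Y$ pointwise and acts on $\fm$ by $\mathrm{Ad}(\exp(-t\ell))$. This proves the last statement.
\end{proof}

\begin{prop}\label{necessity}
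If $AK^G_\omega$ contains a GeAKRS, then {\rm(i)} and {\rm(ii)} hold. Condition {\rm(ii)} always holds when $F=C$.
\end{prop}

\begin{proof}
For a GeAKRS, \eqref{weak} with $u=z_\ell$ gives $\int e\,dm=0$. Hence $b=\int E\,dm\in C$, and \eqref{excess} shows that $\Psi_\gamma=0$ for $\gamma\notin F$. When $F=C$, this last property holds trivially for every $J\in AK^G_\omega$.

In both situations, for $\ell\in F^\perp\subset\fa$ the field $X_{z_\ell}$ is a bounded Killing field on $M^\circ$, by Lemma~\ref{formula}. Cutting off with the $\zeta_j$, we see that it solves the Killing equation weakly on $M$. This equation is overdetermined elliptic, so $X_{z_\ell}$ is smooth on $M$, and so is $z_\ell$.
\end{proof}

\section{Solving the equation on the moment polytope}\label{polytope}

Assume now that (i) and (ii) hold. The subspace $F^\perp\subset\fa$ is rational, so by (ii) the functions $z_\ell$ with $\ell\in F^\perp$ generate a torus action on $M$. It commutes with $G$ and preserves each $G$-orbit in $M^\circ$. Let $\hat G$ be the compact group generated by $G$ and this torus. From here on, \emph{invariant} means $\hat G$-invariant.

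By Lemma~\ref{formula}, a structure $J\in AK^G_\omega$ is invariant exactly when $\Psi_\gamma=0$ for all $\gamma\in\Gamma\setminus F$. The cone $F$ is spanned by $\Gamma_F=\Gamma\cap F$. Since $b$ lies in its relative interior, $b$ is a combination of all the elements of $\Gamma_F$ with positive coefficients.

Fix a basis of $\fa$. Let $P=z(M)$, with interior $\mathring P$, and let $H=(g(dz_i,dz_j))$, which is positive definite on $M^\circ$. For $u\in C_c^\infty(M^\circ)$, we write $z_*(um)=\bar u\,dx$, so that $\bar u\in C_c^\infty(\mathring P)$. Let $\mathcal D=C_c^\infty(\mathring P,\fa^*)$. We treat two cases in parallel.

\emph{Case I: $G$ is a torus.} Then $\hat G=G$, $\Gamma=\emptyset$ and $b=0$. Put $\mathcal D_0=0$. Call a vector field $V:\mathring P\to\fa$ \emph{trivial} if $V(x)=\ell+Bx$ with $B$ skew-symmetric.

\emph{Case II: $G$ is arbitrary.} Let $\mathcal D_0\subset\mathcal D$ be the subspace of divergence-free fields. Call $V$ \emph{trivial} if it is a constant in $F^\perp$.

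In both cases, every primitive of every invariant $J$ satisfies
\begin{equation}\label{conservation}
\int_Me\cdot V(z)\,dm=0\qquad\text{for all trivial }V.
\end{equation}
For constant $V$ this follows from \eqref{e}. For $V=Bx$ in Case I, it holds because $\int(\frac12\Delta_f\mu_i-\mu_i)\mu_j\,dm$ is symmetric in $i$ and $j$.

Case I requires the following lemma, which is also proved in the appendix.

\begin{lem}\label{inward}
Let $G$ be a torus and $J\in AK^G_\omega$. Let $h_j$ be affine functions defining the facets of $P$, positive on $\mathring P$. Define $v:\mu^{-1}(\mathring P)\to\fg^*$ by $v_i=\sum_jg(d\mu_i,d\log h_j(\mu))$. Then $v$ is bounded, and for some $c>0$ the map $\mu+cv$ takes values in a compact subset of $\mathring P$.
\end{lem}

\begin{prop}\label{averaged}
There is an invariant $J$ with a primitive compactly supported in $M^\circ$ and such that $\bar e\in\mathcal D_0$. Moreover, $X_{z_\ell}$ preserves $J$ only if $\ell\in F^\perp$.
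\end{prop}

\begin{proof}
If $\fa=0$, only Step 1 is needed.

\emph{Step 1: solving near $M\setminus M^\circ$.} Start with an invariant structure such that $\Psi_\gamma\not\equiv0$ for every $\gamma\in\Gamma_F$. This condition is $C^0$-open, and it can be achieved by a compactly supported change in $M^\circ$. Apply Proposition~\ref{flexibility} for $\hat G$, with $\mathcal N$ the space of invariant $1$-forms compactly supported in $M^\circ$. Here $K_0=0$, and $\zeta_ja_0\to a_0$ in $L^p$. We obtain an invariant $J$ with all $\Psi_\gamma\not\equiv0$, $\gamma\in\Gamma_F$, and with a primitive $a$ compactly supported in $M^\circ$. By \eqref{conservation}, $\bar e$ lies in the annihilator $\mathcal V\subset\mathcal D$ of the trivial fields.

\emph{Step 2: a convex family of modifications.} For $\gamma\in\Gamma_F$, choose a smooth invariant section $\psi_\gamma$ of weight $\gamma$ over $M^\circ$ which vanishes on $\supp\Psi_\gamma$ and is non-zero on a dense subset of its complement. For instance, take a rapidly convergent sum of local sections on a maximal family of disjoint small invariant open sets.

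Consider smooth invariant data $(Z,\tau_\gamma,q_\gamma)$ with compact support in $M^\circ$, where $Z$ is a symmetric matrix and
$$H+Z>0,\qquad\tau_\gamma>-1,\qquad q_\gamma\geq0.$$
Put
$$E'=\frac12\sum_{\gamma\in\Gamma_F}\big(\tau_\gamma|\Psi_\gamma|^2+q_\gamma|\psi_\gamma|^2\big)\gamma,\qquad\mathcal T(Z,\tau,q)=-\tfrac12\dv\bar Z+\overline{E'}\ \in\mathcal V.$$

If each $\sqrt{q_\gamma}$ is smooth, the data are realized by an invariant structure $J'$, as follows. First replace $\Psi_\gamma$ by $\sqrt{1+\tau_\gamma}\,\Psi_\gamma+\sqrt{q_\gamma}\,\psi_\gamma$. This changes $E$ into $E+E'$.

Next, along $Y^\circ$ split $TM=\fm\oplus\fa\oplus J_*\fa\oplus N$ orthogonally for $g_*$. Pull back the metric by the symplectic automorphism which acts by a positive matrix on $\fa$, by its inverse dual on $J_*\fa$, and by the identity on $\fm\oplus N$. Since $H$ is the restriction of the metric to $\fa$, there is a unique such matrix for which the final value of $H$ is $H+Z$. It is the identity outside a compact set. The metric on $\fm$ is unchanged, and hence so is $E+E'$, by \eqref{trace}.

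This automorphism commutes with the flows of all the $X_{z_\ell}$, and the new $\Psi_\gamma$ were not identically zero. So $X_{z_\ell}$ preserves $J'$ only if $\ell\in F^\perp$. The primitive $a+a(J,J')$ has compact support in $M^\circ$, and by \eqref{e} the field $\bar e$ is replaced by $\bar e+\mathcal T(Z,\tau,q)$.

Let $\mathcal C\subset\mathcal V$ be the convex set of all $\mathcal T(Z,\tau,q)+U_0$ with $U_0\in\mathcal D_0$.

\emph{Step 3: $\mathcal C$ is open in $\mathcal V$.} We use the test function topology. The conditions on $Z$ and $\tau$ are open, so it is enough to find a continuous linear right inverse of $(Z,\tau,U_0)\mapsto\mathcal T(Z,\tau,0)+U_0$.

Let $U\in\mathcal V$. Its integral lies in the span of $F$. As $\Psi_\gamma\not\equiv0$, we can cancel this integral by a combination of finitely many fixed choices of $\tau$. The compactly supported Poincar\'e lemma then gives $U_i=\partial_jN_{ij}$. Let $N^-$ be the skew part of $(N_{ij})$. In Case II its divergence lies in $\mathcal D_0$. In Case I we have $\int N^-dx=0$, so $N^-_{ij}=\partial_kN_{ijk}$ with $N_{ijk}$ compactly supported and skew in $i,j$. The symmetric matrix $\partial_k(N_{ikj}+N_{jki})$ has the same divergence as $N^-$.

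In both cases we have found $\bar Z$. We lift it to $Z=\varpi\,\bar Z(z)$, where $\varpi$ is a fixed invariant function on $M^\circ$ with $z_*(\varpi m)=dx$ and with support proper over $\mathring P$. All these operations are linear and continuous.

It now suffices to prove that $-\bar e\in\mathcal C$. Indeed, given a solution, replace each $q_\gamma$ by $q_\gamma+\varepsilon\chi^2$, where $\chi\geq0$ is an invariant cutoff equal to $1$ near $\supp q_\gamma$. This has a smooth square root, and for small $\varepsilon$ the right inverse compensates for the change.

\emph{Step 4: separation.} Suppose that $-\bar e\notin\mathcal C$. By the Hahn--Banach theorem there is a non-trivial $\fa$-valued distribution $V$ on $\mathring P$ which annihilates $\mathcal D_0$ and satisfies
\begin{equation}\label{separation}
\int_{M^\circ}\big(\tfrac12Z:DV+E'\cdot V+e\cdot V\big)\,dm\geq0
\end{equation}
for all data as in Step 2. Here $V$ and its derivative $DV$ are pulled back by the submersion $z$.

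Taking $Z\geq0$ arbitrarily large, we see that the symmetric part of $DV$ is a non-negative matrix-valued measure. So the mollifications of $V$ are monotone:
$$(V(x)-V(y))\cdot(x-y)\geq0.$$
Averaging this in $y$ against bump functions bounds them locally uniformly. Hence $V$ is represented by an everywhere defined, locally bounded monotone map (see~\cite{AA}).

In Case II, $V$ annihilates $\mathcal D_0$, so $V=D\phi$ with $\phi$ convex. We may assume that $\phi\geq0$. Taking $\tau_\gamma,q_\gamma\geq0$ large, we find that $\gamma\cdot V\geq0$ almost everywhere on a dense open set. The one-sided directional derivatives of a convex function are upper semicontinuous, so $\gamma\cdot V\geq0$ almost everywhere, for every $\gamma\in\Gamma_F$.

In both cases, then, $b\cdot V\geq0$, and
$$Q=\big(\tfrac12H:DV+E\cdot V\big)\,m$$
is a non-negative measure on $M^\circ$. In \eqref{separation} take $Z=-\chi H$, $\tau_\gamma=-\chi$ and $q=0$, where $0\leq\chi<1$ is invariant with compact support. Letting $\chi$ increase to $1$, we get
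\begin{equation}\label{mass}
Q(M^\circ)\leq\int e\cdot V\,dm<\infty.
\end{equation}
Finally, $b\in\mathring P$, because it is the barycenter of $z_*m$. Applying monotonicity with $y=b+\varepsilon V(x)/|V(x)|$ gives, for a constant $c_0$ and almost every $x$,
\begin{equation}\label{coercive}
x\cdot V(x)\geq(x-b)\cdot V(x)\geq\varepsilon|V(x)|-c_0.
\end{equation}

\emph{Step 5: $\int z\cdot V\,dm\leq0$.} Let $U=\sum_iV_i(z)\grad z_i$. By \eqref{e}, on $M^\circ$ we have
$$\tfrac12(\dv_mU)\,m=Q-(e+z)\cdot V\,m.$$
Let $0\leq\varphi\leq1$ be Lipschitz with compact support in $M^\circ$. Then \eqref{mass} gives
$$\int\varphi\,z\cdot V\,dm\leq\int(1-\varphi)\,e\cdot V\,dm+\frac12\int d\varphi(U)\,dm.$$
The function $e\cdot V$ is bounded, and $z\cdot V$ is bounded below by \eqref{coercive}. By Fatou's lemma, it is enough to find functions $\varphi$ tending to $1$ in measure with $\limsup\int d\varphi(U)\,dm\leq0$.

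In Case II, $U=\grad u$ with $u=\phi(z)\geq0$. For $\varphi=\zeta_j^2e^{-\delta u}$ we have
$$d\varphi(U)=e^{-\delta u}\big(2\zeta_j\,g(d\zeta_j,du)-\delta\zeta_j^2|du|^2\big)\leq\delta^{-1}|d\zeta_j|^2.$$
Let $j\to\infty$ and then $\delta\to0$.

In Case I, take $\varphi=\zeta_j\,\psi(k+\sum_i\log h_i(\mu))$, where $\psi$ is smooth and increases from $0$ to $1$ on $[0,1]$ and is constant outside this interval. For fixed $k$, the field $U$ is bounded on the support of the second factor. So the term containing $d\zeta_j$ tends to $0$ as $j\to\infty$, and what remains is $\int\psi'\,V(\mu)\cdot v\,dm$. By monotonicity and Lemma~\ref{inward},
$$V(\mu)\cdot v\leq V(\mu+cv)\cdot v\leq\mathrm{const}.$$
The measure of the set where $\psi'\neq0$ tends to $0$ as $k\to\infty$, which finishes this case.

\emph{Step 6: conclusion.} By Step 5 and \eqref{coercive}, $V$ is integrable for the probability measure $\bar m=z_*m$. Therefore
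$$0\geq\int x\cdot V\,d\bar m=\frac12\iint(x-y)\cdot(V(x)-V(y))\,d\bar m(x)\,d\bar m(y)+\int b\cdot V\,d\bar m.$$
Both integrands on the right are non-negative, and $\bar m$ has positive density on $\mathring P$. So both vanish almost everywhere. The vanishing of the first shows that $DV$ is skew-symmetric, and hence $V=\ell+Bx$ with $B$ skew.

In Case I this says that $V$ is trivial. In Case II, $V$ is a gradient, so $V=\ell$. Then $b\cdot\ell=0$ and $\gamma\cdot\ell\geq0$ for all $\gamma\in\Gamma_F$, which forces $\ell\in F^\perp$. In both cases we have contradicted the choice of $V$.
\end{proof}

\section{Existence of solitons}\label{existence}

\begin{thm}\label{torus}
Let $(M,\omega)$ be a symplectic Fano manifold of dimension $2n\geq4$, let $T\subset Ham(M,\omega)$ be any torus, and let $\xi=\xi_T$. Then there is a non-integrable $J\in AK^T_\omega$ with $\rho^\nabla-\omega=-dd^cf_\xi$. Moreover, $J_0\in AK^T_\omega$ is a $C^0$-limit of such structures if and only if it satisfies $\Delta_{f_\xi}\mu=2\mu$.
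\end{thm}

\begin{proof}
Write $X_i=X_{\mu_i}$. We first construct a structure with $\Delta_f\mu=2\mu$, that is, with $e=0$. Take $J$ from Case I of Proposition~\ref{averaged}. By Lemmas~\ref{poincare} and~\ref{regular}, we have $e_i=\frac12\dv_mU_i$, where the $U_i$ are invariant vector fields, compactly supported in $M^\circ$, with $d\mu(U_i)=0$. Let $(H^{ij})=H^{-1}$ and
$$\Theta=\exp\sum_{i,j}H^{ij}\big(d\mu_j\otimes U_i-\omega(U_i,\cdot)\otimes X_j\big).$$
This is an invariant symplectic automorphism of $TM$. It fixes each $X_k$, and it maps $\grad\mu_k$ to $\grad\mu_k+U_k$ plus an invariant field tangent to the orbits. Fields of the latter kind are divergence-free. The gradient of $\mu_k$ for $\Theta J\Theta^{-1}$ is $\Theta\grad\mu_k$, so this structure has $e=0$.

Now let $J_0$ be any invariant structure with $e=0$. We apply Proposition~\ref{flexibility} with $\mathcal N=0$. A primitive $a_0$ is basic by \eqref{vertical}, so $\zeta_ja_0\in\mathcal B$ by Lemma~\ref{basic}. This verifies hypothesis (1).

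For hypothesis (2), let $X\in K_0$. It annihilates all compactly supported basic forms, so $X=\sum c_iX_i$ on $M^\circ$, with invariant functions $c_i$. The equality $(\mathcal L_Xg_0)(\cdot,X_j)=(\mathcal L_Xg_0)(J_0\cdot,J_0X_j)$ reads
$$\sum_iH_{ij}\,dc_i=\sum_idc_i(J_0X_j)\,d\mu_i.$$
Thus $dc=B\,d\mu$ for a matrix-valued function $B$. Since $d\mu_k(J_0X_j)=-H_{kj}$, the same equality gives $HB=-HB^t$. So $c$ is locally a function of $\mu$ with skew-symmetric Jacobian, and such a function is affine. As $M^\circ$ is connected, $c=V(\mu)$ for a trivial field $V$. Hypothesis (2) is now \eqref{conservation}.

We conclude that $J_0$ is a $C^0$-limit of non-integrable structures having $0$ as a primitive, that is, with $\rho_f=\omega$. Conversely, such structures satisfy $\Delta_f\mu=2\mu$ by \eqref{vertical}, and the weak form of this equation passes to $C^0$-limits.
\end{proof}

\begin{cor}\label{dichotomy}
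For a torus $T\subset Ham(M,\omega)$ on a symplectic Fano manifold of dimension at least $4$, the following are equivalent:
\begin{enumerate}
\item $AK^T_\omega$ contains a first-Chern--Einstein metric;
\item $AK^T_\omega$ contains a metric of constant Chern scalar curvature;
\item $AK^T_\omega$ contains no GeAKRS with $\xi\neq0$;
\item $\int_M\mu\,\omega^n=0$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{normalization} and Theorem~\ref{torus}, each condition is equivalent to $\xi_T=0$.
\end{proof}

\begin{thm}\label{criterion}
Let $(M,\omega)$ be a symplectic Fano manifold and $G\subset Ham(M,\omega)$ a compact connected Lie group. Then $AK^G_\omega$ contains a GeAKRS if and only if {\rm(i)} and {\rm(ii)} hold. Condition {\rm(ii)} is automatic when $b$ lies in the relative interior of $C$.
\end{thm}

\begin{proof}
By Proposition~\ref{necessity}, only sufficiency remains. Let $J_0$ and $a_0$ be given by Case II of Proposition~\ref{averaged}. The function $s^c_\xi(J_0)$ has compact support in $M^\circ$. For every smooth $\phi$, equation \eqref{weak} gives
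$$\int_Ms^c_\xi\,\phi(z)\,dm=-\int_{\mathring P}\bar e\cdot D\phi\,dx=0.$$
Hence $z_*(s^c_\xi m)=0$. If $\dim Y=2\dim A$, the fibers of $M^\circ/G\to\mathring P$ are points, so $s^c_\xi=0$ and we are done.

If $\dim Y=2$ and $A$ is trivial, then $M=G/L\times Y$ as a symplectic manifold, and both factors are Fano. So $Y$ is a sphere, and the product of the homogeneous K\"ahler--Einstein metrics is a solution.

We may therefore assume that $\dim Y\geq4$. The stabilizer in $\hat G$ of a point $y\in Y^\circ$ fixes $T_yY$, so Lemma~\ref{basic} applies. By Lemma~\ref{poincare}, $s^c_\xi=\dv_mU$, where $U$ is invariant, compactly supported in $M^\circ$, and tangent along $Y$ to the level sets of $\mu|_Y$. The form $\beta=\omega(U,\cdot)$ is basic, so it lies in $\mathcal B$. For every function $u$,
$$\langle\beta,X_u\rangle=\int du(U)\,dm=-\int s^c_\xi\,u\,dm=\langle a_0,X_u\rangle.$$
Let $\mathcal N$ be the space of invariant $1$-forms that annihilate all Hamiltonian vector fields. We have just shown that $a_0\in\mathcal B+\mathcal N$. By \eqref{weak}, a structure with a primitive in $\mathcal N$ is a GeAKRS. So it remains to check hypothesis (2) of Proposition~\ref{flexibility} for $\hat G$.

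Let $X\in K_0$. Since $X$ annihilates $\mathcal N$, Hodge theory shows that $X=X_u$ with $u$ invariant. For a symplectic field, $\mathcal L_Xg_0$ is $J_0$-anti-invariant. As $X\in K$, it follows that $X$ is Killing.

Since $X$ annihilates $\mathcal B$, it is tangent to the orbits in $M^\circ$. It is also $\omega$-orthogonal to them. So along $Y^\circ$ we have $X=\sum c_iX_{z_i}$ with invariant functions $c_i$. The Killing equation for $g_0|_Y$, evaluated on $X_{z_j}$, gives $\sum_iH_{ij}\,dc_i=0$. Thus $X=X_{z_\ell}$ for a constant $\ell$, and $\ell\in F^\perp$ by Proposition~\ref{averaged}. Hypothesis (2) now follows from \eqref{conservation}.
\end{proof}

\begin{ex}
Let $M$ be the blow-up of $\C P^n$ at a point, with its Fano symplectic form, and let $G=SU(n)$. Then $\xi_G=0$, so a GeAKRS is a metric of constant Chern scalar curvature. In units of a fundamental weight, $\hat\mu(M)=[n-1,n+1]$ and $2\varrho=n$. The measure $\hat\mu_*m$ is proportional to $x^{n-1}dx$, so $b>0$.

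If $n\geq3$, then $L_0=SU(n-1)$ has no non-zero invariant in $S^2\fu=S^2\C^{n-1}$. Hence $C=0$, and there is no $SU(n)$-invariant GeAKRS. So Theorem~\ref{torus} does not extend to all compact groups.

If $n=2$, then $L_0$ is trivial and $C=\R_{\geq0}$. So $\C P^2\sharp\overline{\C P}{}^2$ has an $SU(2)$-invariant almost-K\"ahler metric of constant Chern scalar curvature. It also has first-Chern--Einstein metrics, by Theorem~\ref{prescribed}. None of these metrics is toric, by~\cite{ABL}. In particular, the invariance hypothesis in the obstruction theorem of~\cite{ABL} cannot be removed.
\end{ex}

\begin{rem}
For non-abelian $G$, Theorem~\ref{criterion} solves the GeAKRS equation $s^c_\xi=0$. We have not determined whether (i) and (ii) also give a $G$-invariant solution of the stronger equation $\rho^\nabla-\omega=-dd^cf_\xi$.
\end{rem}

\appendix

\section{Proofs of Lemmas~\ref{regular} and~\ref{inward}}

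\begin{proof}[Proof of Lemma~\ref{regular}]
(1) We claim that the compact set $M\setminus M^\circ$ is contained in a countable union of submanifolds of codimension at least $2$. It then has zero $W^{1,2}$-capacity~\cite[Section 4.7]{EG}. This gives the cutoffs, which we average over the group.

The set $Y\setminus Y^\circ$ is a countable union of symplectic submanifolds of positive codimension, so the claim holds in $GY$. Let $\sigma'\neq\sigma$ be an open face of $\bar\sigma$, with stabilizer $L'$. Let $Y'$ be the symplectic cross-section at $\sigma'$, so that $G\times_{L'}Y'$ is open in $M$~\cite[Section 3]{LMTW}. The set $\mu^{-1}(\sigma')\subset Y'$ lies in the zero set of the moment map of the semisimple group $[L',L']$.

This group does not act trivially on any open subset of $Y'$, because $GY$ is dense. Its fixed set therefore has codimension at least $2$. Its other orbits have dimension at least $2$, so at all other points its moment map has rank at least $2$. The claim follows.

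(2) The action of $A$ on $Y^\circ$ is free, so $\mu|_{Y^\circ}$ is a submersion into an affine space modelled on $\fa^*$. Let $x$ be in the relative interior of $\hat\mu(M)$. Then $x\in\sigma$. Near the orbit of a point $y\in\mu^{-1}(x)$, the local normal form of $Y$ is
$$A\times_{A_y}(\fa_y^\perp\times\C^k),\qquad\mu=x+\nu+\tfrac12\sum_j|w_j|^2\alpha_j,$$
where $\nu\in\fa_y^\perp$ and $A_y$ acts faithfully on $\C^k$ with weights $\alpha_j$.

Since $\hat\mu$ is open, the $\alpha_j$ span $\fa_y^*$ as a cone. So they satisfy a linear relation with all coefficients positive. Consequently, the points of the local fiber at which all $w_j\neq0$ form a dense connected subset of it, and they lie in $Y^\circ$. As $\mu^{-1}(x)$ is connected, it follows that $\mu^{-1}(x)\cap Y^\circ$ is non-empty and connected.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{inward}]
Write $h_j$ also for $h_j(\mu)$, and let $X_j$ be its Hamiltonian vector field. Fix $y\in M$, and let $I=\{j:h_j(y)=0\}$. For $j\in I$, the point $y$ is a minimum of $h_j$, so $X_j(y)=0$. Choose Darboux coordinates $w\in\C^n$ centered at $y$, in which the stabilizer of $y$ acts diagonally and $g$ agrees at the origin with the Euclidean metric $g_E$. Then
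$$h_j=\tfrac12\sum_\alpha c_{j\alpha}|w_\alpha|^2,\qquad c_{j\alpha}\geq0\qquad(j\in I).$$

Let $u$ be a smooth function that is invariant under $X_j$ and vanishes on $\{h_j=0\}$. By invariance it has no linear term in the normal variables, so $u=O(h_j)$. If moreover $u=O(|w|^3)$, then $u=O(|w|h_j)$.

Applying the first estimate to $g(X_\eta,X_j)$ shows that $v$ is bounded near $y$. Applying the second to $(g-g_E)(X_i,X_j)$, for $i,j\in I$, gives
$$\frac{g(X_i,X_j)}{h_j}=\frac{\sum_\alpha c_{i\alpha}c_{j\alpha}|w_\alpha|^2}{h_j}+O(|w|).$$
The first term on the right is non-negative, and for $j=i$ it is bounded below by a positive constant. For $i\in I$ and $j\notin I$, the left-hand side is $O(|w|)$. So for each $i\in I$, the function $dh_i(v)=\sum_jg(X_i,X_j)/h_j$ has a positive lower bound near $y$.

By compactness, $v$ is bounded, and there is $\delta>0$ such that $dh_i(v)\geq\delta$ wherever $h_i\leq\delta$. For small $c$ we conclude that $h_i(\mu+cv)\geq\min(c\delta,\delta/2)$ for all $i$.
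\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} M.~Albanese, G.~Barbaro and M.~Lejmi. Generalized almost-K\"ahler--Ricci solitons. arXiv:2402.03996, 2024.

\bibitem{AA} G.~Alberti and L.~Ambrosio. A geometrical approach to monotone functions in $\R^n$. \emph{Math. Z.}, 230:259--316, 1999.

\bibitem{Del} T.~Delcroix. K-stability of Fano spherical varieties. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 53:615--662, 2020.

\bibitem{DV} A.~Della Vedova. Special homogeneous almost complex structures on symplectic manifolds. \emph{J. Symplectic Geom.}, 17:1251--1295, 2019.

\bibitem{Don97} S.~K. Donaldson. Remarks on gauge theory, complex geometry and $4$-manifold topology. In \emph{Fields Medallists' lectures}, pages 384--403. World Scientific, 1997.

\bibitem{Don02} S.~K. Donaldson. Scalar curvature and stability of toric varieties. \emph{J. Differential Geom.}, 62:289--349, 2002.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure theory and fine properties of functions}. CRC Press, 1992.

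\bibitem{Fuj} A.~Fujiki. The moduli spaces and K\"ahler metrics of polarized algebraic varieties. \emph{S\=ugaku}, 42:231--243, 1990.

\bibitem{GST} O.~Garc\'ia-Prada, D.~Salamon and S.~Trautwein. Complex structures, moment maps, and the Ricci form (extended version). arXiv:1805.00536, 2018.

\bibitem{Gau} P.~Gauduchon. \emph{Calabi's extremal K\"ahler metrics: an elementary introduction}. Preprint, 2010.

\bibitem{Gro} M.~Gromov. \emph{Partial differential relations}. Springer, 1986.

\bibitem{Ino} E.~Inoue. The moduli space of Fano manifolds with K\"ahler--Ricci solitons. \emph{Adv. Math.}, 357:106841, 2019.

\bibitem{KL} J.~Keller and M.~Lejmi. On the lower bounds of the $L^2$-norm of the Hermitian scalar curvature. arXiv:1702.01810, 2017.

\bibitem{Kno} F.~Knop. Convexity of Hamiltonian manifolds. \emph{J. Lie Theory}, 12:571--582, 2002.

\bibitem{Leg} E.~Legendre. A note on extremal toric almost K\"ahler metrics. arXiv:1811.05693, 2018.

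\bibitem{Lej10} M.~Lejmi. Extremal almost-K\"ahler metrics. \emph{Internat. J. Math.}, 21:1639--1662, 2010.

\bibitem{Lej14} M.~Lejmi. Stability under deformations of Hermite--Einstein almost K\"ahler metrics. \emph{Ann. Inst. Fourier}, 64:2251--2263, 2014.

\bibitem{LMTW} E.~Lerman, E.~Meinrenken, S.~Tolman and C.~Woodward. Non-abelian convexity by symplectic cuts. \emph{Topology}, 37:245--259, 1998.

\bibitem{Nas} J.~Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.}, 60:383--396, 1954.

\bibitem{TZ} G.~Tian and X.~Zhu. A new holomorphic invariant and uniqueness of K\"ahler--Ricci solitons. \emph{Comment. Math. Helv.}, 77:297--325, 2002.

\bibitem{WZ} X.-J. Wang and X.~Zhu. K\"ahler--Ricci solitons on toric manifolds with positive first Chern class. \emph{Adv. Math.}, 188:87--103, 2004.

\end{thebibliography}

\end{document}
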